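# Gallager Bound for MIMO Channels: An Elementary Proof of the Large-$N$ Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallager's random coding bound for a Rayleigh block-fading MIMO link decays exponentially in $N^2$ when the antenna numbers and the blocklength grow in proportion to $N$. Karadimitrakis, Moustakas and Couillet computed the exponent from the large deviation principle for Wishart eigenvalues, Varadhan's lemma and a minimax theorem. In this paper we give a short proof that needs none of these tools. A single random configuration of points yields both bounds on the exponent, one through Cauchy's determinant and the other through Jensen's inequality. The proof treats any number of fading blocks at once and gives the convergence rate $O(\log N/N)$. It also supplies a factor that is missing from the original equation for the power-constraint parameter.

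**Index Terms:** Cauchy determinant, error exponent, Gallager bound, MIMO, random matrices.

## I. Introduction

The reliability of a fading link depends on both the channel realization and the length of the code. Gallager's bound [2] accounts for the two effects together. For Rayleigh MIMO channels, exact expressions at finite antenna numbers were given in [3] and studied through Hankel determinants in [4]. They involve determinants that grow with the array, which motivates an asymptotic treatment.

For large arrays, error probabilities at rates close to the ergodic rate were bounded in [5]. The tails of the outage probability were found in [6] by the Coulomb gas method, which produced the deformed Marčenko–Pastur density used below. Building on this, Karadimitrakis, Moustakas and Couillet [1] obtained the limiting Gallager exponent at all rates below the ergodic rate. Theirs is the only proof we know of. It applies Varadhan's lemma to the large deviation principle of Hiai and Petz [7], exchanges two optimizations by Sion's theorem, and then solves a singular integral equation.

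In this paper we prove the main theorem of [1] directly. We cut the limiting density into $N$ cells of equal mass and draw one point from each. Averaging Cauchy's determinant over these points bounds the joint eigenvalue density from above, and Jensen's inequality on the same points gives the matching lower bound. A change of variable makes Gallager's function jointly concave, so the optimal parameters follow from the intermediate value theorem. Beyond calculus and Jensen's inequality, we use only the Wishart eigenvalue density, Stirling's formula, Cauchy's determinant and the Stieltjes transform of the semicircle.

Several ingredients are borrowed. Comparison with an equilibrium potential and lower bounds by Jensen's inequality are standard for log-gases [8], [9]. Cells of equal mass appear in [10]. Cauchy's determinant was used in [11] to bound the partition function of a two-component plasma. We have not seen it averaged over the equilibrium density as it is here.

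### A. Outline and Notations

Section II describes the model and states the theorem. Section III compares the statement and proof with earlier ones, and Section IV concludes. The appendices contain the complete proof.

Bold capitals are matrices, $\dagger$ is the conjugate transpose, and logarithms are natural. Constants in $O(\cdot)$ may depend on the fixed parameters, but never on $N$ or on the eigenvalues.

## II. Problem Formulation and Results

### A. Channel Model and Eigenvalue Distribution

The link has $N$ transmit antennas and $K=\beta N$ receive antennas, with $\beta>1$. A codeword of length $T=\alpha N$ and rate $Nr$ spans $Q$ fading blocks,

$$\mathbf Y_q=\mathbf H_q\mathbf X_q+\sigma\mathbf W_q,\qquad q=1,\dots,Q. \tag{1}$$

The noise entries of $\mathbf W_q$ are independent $\mathcal{CN}(0,1)$. The $K\times N$ matrices $\mathbf H_q$ are independent, have independent $\mathcal{CN}(0,1/N)$ entries, and are known to the receiver.

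Put $V_0(x)=x-(\beta-1)\log x$ and $D(\lambda)=\prod_{i\ne j}|\lambda_i-\lambda_j|$. The unordered eigenvalues of $\mathbf H_q^\dagger\mathbf H_q$ have the following density on $(0,\infty)^N$ [12]:

$$P(\lambda)=Z_N^{-1}D(\lambda)\,e^{-N\sum_iV_0(\lambda_i)}, \tag{2}$$

$$Z_N=N^{-NK}\prod_{j=1}^N j!\,\Gamma(K-N+j). \tag{3}$$

The channel enters the proof only through (2) and (3), which make sense for every real $\beta>1$. The ergodic rate is $r_{erg}=\int\log(1+x/\sigma^2)p_0(x)dx$, where $p_0(x)=\sqrt{(x-a_0)(b_0-x)}/(2\pi x)$ is the Marčenko–Pastur density with endpoints $a_0,b_0=(\sqrt\beta\mp1)^2$.

### B. Gallager Exponent for Power-Constrained Inputs

Gallager's bound has two free parameters, $\rho\in[0,1]$ and $s\in[0,1)$, the second of which enforces the power constraint. Let $z=(1+\rho)(1-s)\sigma^2$. For a probability measure $\mu$ on $(0,\infty)$, define

$$g[\rho,s,\mu]=\alpha\Big(\rho\int\log\Big(1+\frac xz\Big)d\mu(x)-\rho r+(1+\rho)\big(s+\log(1-s)\big)\Big). \tag{4}$$

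Let $\mu_N$ be the empirical measure of all $NQ$ eigenvalues. The exponent defined in [1] is

$$E_N(r)=-\frac1{N^2}\log\mathbb E\exp\Big(-N^2\max_{\rho,s}g[\rho,s,\mu_N]\Big). \tag{5}$$

We use the abbreviations

$$t=\frac{\alpha\rho}{Q},\qquad w=\sqrt{(z+a)(z+b)},\qquad \Delta=b-a,\qquad \kappa=\frac{3\beta-\beta^2\log\beta+(\beta-1)^2\log(\beta-1)}2. \tag{6}$$

**Theorem 1.** *Fix $\alpha>0$, $\beta>1$, $\sigma^2>0$, an integer $Q\ge1$ and a rate $r$.*

*(i) For each $(\rho,s)$, the equations*

$$\frac{\beta-1}{\sqrt{ab}}-\frac tw=1, \tag{7}$$

$$a+b+2t-2(\beta+1)=\frac{2tz}{w} \tag{8}$$

*have exactly one solution with $0<a<b$, and*

$$p^*(x)=\frac{\sqrt{(x-a)(b-x)}}{2\pi x(x+z)}\Big[x+z+\frac{tz}{w}\Big] \tag{9}$$

*is a probability density on $[a,b]$.*

*(ii) As $N\to\infty$, $E_N(r)=E(r)+O(\log N/N)$, where*

$$\begin{aligned}E(r)=Q\max_{\rho\in[0,1],\,s\in[0,1)}\Big[&-\iint\log|x-y|\,p^*(x)p^*(y)\,dx\,dy\\&+\int\big(x-(\beta-1)\log x\big)p^*(x)\,dx+\frac1Q\,g[\rho,s,p^*]-\kappa\Big].\end{aligned} \tag{10}$$

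*(iii) For each $\rho$, exactly one triple $(a,b,s)$ with $0<a<b$ and $s\in[0,1)$ solves (7), (8) and*

$$s=\frac{\rho}{4(1+\rho)}\big(\sqrt{z+b}-\sqrt{z+a}\big)^2\Big(1+\frac{tz}{w^2}\Big). \tag{11}$$

*At this triple, set*

$$\bar r(\rho)=\log(1-s)+\int p^*(x)\log\Big(1+\frac xz\Big)dx \tag{12}$$

$$=\log\frac{\Delta(1-s)}z+\frac\Delta2\Big(1+\frac tw\Big)G\Big(\frac{z+a}\Delta,\frac a\Delta\Big)-\frac{\Delta t}{2w}\,G\Big(\frac{z+a}\Delta,\frac{z+a}\Delta\Big), \tag{13}$$

*where*

$$\begin{aligned}G(x,y)&=\frac1\pi\int_0^1\sqrt{\tau(1-\tau)}\,\frac{\log(\tau+x)}{\tau+y}\,d\tau\\&=-2\sqrt{y(1+y)}\log\frac{\sqrt{x(1+y)}+\sqrt{y(1+x)}}{\sqrt{1+y}+\sqrt y}\\&\quad+(1+2y)\log\frac{\sqrt{1+x}+\sqrt x}2-\frac12\big(\sqrt{1+x}-\sqrt x\big)^2.\end{aligned} \tag{14}$$

*Then $\bar r$ is continuous and strictly decreasing from $\bar r(0)=r_{erg}$ to $r_1=\bar r(1)$. The maximum in (10) is attained only at*

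$$\rho(r)=\begin{cases}1,&r\le r_1,\\ \bar r^{-1}(r),&r_1<r<r_{erg},\\ 0,&r\ge r_{erg},\end{cases} \tag{15}$$

*with the corresponding $s$ from (11).*

The proof is in Appendix A. Appendices B and C contain two short computations that it uses.

**Remark 1.** This is Theorem 1 of [1], with an error term and the range $r\ge r_{erg}$ added, and with the corrections listed in Section III-A.

**Remark 2.** The bracket in (10) involves $\alpha$ and $Q$ only through $\alpha/Q$. The scaling $E(r,\alpha,Q)=QE(r,\alpha/Q,1)$ noted in [1] is therefore a consequence of the theorem. The proof does not assume it.

## III. Analysis

### A. Comparison with the Statement in [1]

Two differences are typographical. In Eq. (17) of [1], the integrand $(x-(\beta-1))\log x$ should read $x-(\beta-1)\log x$, and $p(y)$ should read $p^*(y)$. In the closed form of $\bar r$, $\alpha$ should read $\alpha/Q$.

The third difference is substantive: Eq. (21) of [1] is our (11) without the factor $1+tz/w^2$. Stationarity in $s$ means

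$$s=\frac{\rho}{1+\rho}\int\frac{x}{x+z}\,p^*(x)\,dx,$$

and the factor comes from the last term in the bracket of (9); see (18) below. For $r<r_{erg}$ we have $\rho(r)>0$, so the factor exceeds one. The unique maximizer satisfies (11) and hence violates the printed equation, which is therefore false as it stands. The variational formula (10) is unaffected, and the factor tends to one as $\rho\to0$ or $Q\to\infty$.

### B. Comparison with Earlier Proofs

The proof in [1] works on the space of all probability measures. It needs a large deviation principle, continuity of a functional with an unbounded integrand, convexity of the logarithmic energy, and a minimax theorem. Here we only compare explicit densities from the two-parameter family (9), and none of those four statements is needed.

In the log-gas literature, estimates like (25) below are usually obtained by smearing the point charges and using positivity of the energy of a neutral charge distribution [9]. Cauchy's determinant replaces both steps with one line of algebra.

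## IV. Conclusion

We have derived the large-$N$ Gallager exponent from a pointwise bound on the eigenvalue density, Jensen's inequality and a $2\times2$ Hessian. The argument covers all rates and any fixed number of fading blocks, gives a convergence rate, and corrects the equation for $s$.

## Appendix A: Proof of Theorem 1

We replace $(\rho,s)$ by the equivalent coordinates $\theta=(\rho,z)$, which range over the convex set

$$\Theta=\{0\le\rho\le1,\ 0<z\le(1+\rho)\sigma^2\}.$$

Appendix B shows that (7) and (8) determine $a,b$ uniquely and continuously in $\theta$. Write $p_\theta$ for the function (9), extended by zero, and put

$$\Sigma[p]=\iint\log|x-y|\,p(x)p(y)\,dx\,dy,\qquad I[p]=\int V_0\,p-\Sigma[p]-\kappa,$$

$$\Phi(\theta)=g[\theta,p_\theta]+QI[p_\theta]. \tag{16}$$

Then (10) reads $E(r)=\max_\Theta\Phi$. Stirling's formula in (3) gives

$$\log Z_N=N^2\Big(\int_0^1+\int_{\beta-1}^{\beta}\Big)(x\log x-x)\,dx+O(N\log N)=-\kappa N^2+O(N\log N). \tag{17}$$

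### A. The Density and Its Potential

**Lemma 1.** *The function $p=p_\theta$ is a bounded probability density, and*

$$\int\frac{x}{x+z}\,p(x)\,dx=\frac14\big(\sqrt{z+b}-\sqrt{z+a}\big)^2\Big(1+\frac{tz}{w^2}\Big). \tag{18}$$

*Let $U(x)=\int\log|x-y|p(y)dy$, $V(x)=V_0(x)+t\log(1+x/z)$ and $\ell=\int Vp-2\Sigma[p]$. Then $\varphi=V-2U-\ell$ is nonnegative on $(0,\infty)$, and $\int_0^\infty e^{-\varphi}<\infty$.*

*Proof.* Put $A=\sqrt{ab}$, $c=(a+b)/2$ and $k=t/w$. Equations (7) and (8) say

$$(1+k)A=\beta-1,\qquad c=\beta+1-t+kz. \tag{19}$$

Also $p(x)=m(x)\sqrt{(x-a)(b-x)}/(2\pi)$, where $m(x)=\frac{1+k}{x}-\frac{k}{x+z}$ is positive for $x>0$.

Let $\omega(\zeta)=\sqrt{(\zeta-a)(\zeta-b)}$ be the branch that is analytic off $[a,b]$ and asymptotic to $\zeta$. Then $\omega(0)=-A$ and $\omega(-z)=-w$. The Stieltjes transform of the semicircle is

$$\frac1\pi\int_a^b\frac{\sqrt{(y-a)(b-y)}}{\zeta-y}\,dy=\zeta-c-\omega(\zeta). \tag{20}$$

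Its values at $0$ and $-z$, together with (19), give

$$2\int p=(1+k)(c-A)-k(z+c-w)=2.$$

Since $xm(x)/(x+z)=(x+z)^{-1}+kz(x+z)^{-2}$, its value and derivative at $-z$ show that the integral in (18) equals $\frac12(z+c-w)(1+kz/w)$. This is the right side of (18).

Partial fractions in (20) give, for $\operatorname{Im}\zeta>0$,

$$2\int\frac{p(y)\,dy}{\zeta-y}=(1+k)\Big(1-\frac{\omega(\zeta)+A}{\zeta}\Big)-k\Big(1-\frac{\omega(\zeta)+w}{\zeta+z}\Big)=V'(\zeta)-m(\zeta)\omega(\zeta).$$

Integrate along a horizontal segment, take real parts, and let $\operatorname{Im}\zeta\downarrow0$. This yields

$$(V-2U)'(x)=m(x)\operatorname{Re}\omega(x+i0),\qquad x>0.$$

The right side is negative on $(0,a)$, zero on $[a,b]$ and positive on $(b,\infty)$. So $V-2U$ equals its minimum throughout $[a,b]$, and integration against $p$ identifies that minimum as $\ell$. Finally, $\varphi'(x)\to1$ as $x\to\infty$, so $e^{-\varphi}$ is integrable. ∎

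### B. A Pointwise Bound from Cauchy's Determinant

Cut the support of $p=p_\theta$ into consecutive intervals $J_1,\dots,J_N$ of mass $1/N$. A *sample of $p$* is a vector $y$ of independent points, where $y_j$ has density $Np$ on $J_j$. For every $p$-integrable $F$,

$$\mathbb E\sum_jF(y_j)=N\int Fp. \tag{21}$$

The expectation of $\log D(y)$ is $N^2\Sigma[p]$ less the contributions of the $N$ diagonal squares $J_j\times J_j$, each of which is at most $\log\Delta$. Hence

$$\mathbb E\log D(y)\ge N^2\Sigma[p]-N\log\Delta. \tag{22}$$

With (2), (17) and (21), this gives

$$\mathbb E\log P(y)\ge-N^2I[p]-O(N\log N). \tag{23}$$

**Lemma 2.** *Fix $\theta$. Uniformly in $\lambda\in(0,\infty)^N$, with $\mu_\lambda=\frac1N\sum_i\delta_{\lambda_i}$,*

$$\log P(\lambda)-\frac{N^2}Qg[\theta,\mu_\lambda]\le-\frac{N^2}Q\Phi(\theta)-N\sum_i\varphi(\lambda_i)+O(N\log N). \tag{24}$$

*Proof.* We may assume that the $\lambda_i$ are distinct. Let $y$ be a sample of $p=p_\theta$. Cauchy's determinant identity states that

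$$D(\lambda)D(y)=\Big|\det\Big[\frac1{\lambda_i-y_j}\Big]\Big|^2\prod_{i,j}|\lambda_i-y_j|^2.$$

Every matrix satisfies $|\det\mathbf M|\le\prod_i\sum_j|M_{ij}|\le\prod_i\big(\sum_j|M_{ij}|^{1/2}\big)^2$. Therefore

$$\log D(\lambda)+\log D(y)\le2\sum_{i,j}\log|\lambda_i-y_j|+4\sum_i\log\sum_j|\lambda_i-y_j|^{-1/2}.$$

Now average over $y$. By (21), the first sum on the right has mean $2N\sum_iU(\lambda_i)$. Since $\int|x-u|^{-1/2}p(u)du\le1+4\|p\|_\infty$ for every $x$, Jensen's inequality and (21) bound the mean of the last term by $4N\log\big(N(1+4\|p\|_\infty)\big)$. With (22), we obtain

$$\log D(\lambda)\le2N\sum_iU(\lambda_i)-N^2\Sigma[p]+O(N\log N). \tag{25}$$

Substitute $2U=V-\ell-\varphi$ and use (2) and (17):

$$\log P(\lambda)\le-N^2I[p]+N^2t\int\log\Big(1+\frac xz\Big)d(\mu_\lambda-p)-N\sum_i\varphi(\lambda_i)+O(N\log N).$$

By (4), the middle term is $N^2(g[\theta,\mu_\lambda]-g[\theta,p])/Q$, which proves (24). ∎

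The lemma also lets us compare the densities $p_\theta$ with each other. Apply (24) at $\theta'$, take $\lambda$ to be a sample of $p_\theta$, drop $\varphi\ge0$ and average. Using (21) and (23), dividing by $N^2$ and letting $N\to\infty$, we find

$$\Phi(\theta')\le g[\theta',p_\theta]+QI[p_\theta]\qquad\text{for all }\theta,\theta'\in\Theta. \tag{26}$$

### C. The Optimal Parameters

In the coordinates $(\rho,z)$, definition (4) becomes

$$g[\theta,p]=\alpha\int\Big[\rho\log\frac{x+z}{\sigma^2}+\log\frac z{\sigma^2}-\frac z{\sigma^2}+(1+\rho)\big(1-\log(1+\rho)\big)-\rho r\Big]p(x)\,dx.$$

For $x>0$, the second derivative of the bracket in a direction $(\xi,\eta)\ne0$ is

$$-\frac1{1+\rho}\Big(\xi-\frac{(1+\rho)\eta}{x+z}\Big)^2-\eta^2\Big(\frac1{z^2}-\frac1{(x+z)^2}\Big)<0.$$

So $g[\,\cdot\,,p_\theta]$ is strictly concave on $\Theta$. Its gradient at $\theta$, with the density held fixed, is

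$$\gamma(\theta)=\alpha\big(\bar r(\theta)-r,\ h(\theta)\big).$$

Here $\bar r(\theta)$ denotes the right side of (12) at $\theta$, and

$$h(\theta)=\rho\int\frac{p_\theta(x)}{x+z}\,dx+\frac1z-\frac1{\sigma^2}=\frac1z\Big[(1+\rho)s-\rho\int\frac{x\,p_\theta(x)}{x+z}\,dx\Big]. \tag{27}$$

Both components are continuous in $\theta$. By (18), the equation $h=0$ is exactly (11).

Strict concavity and (26) give, for $\theta'\ne\theta$,

$$\Phi(\theta')\le g[\theta',p_\theta]+QI[p_\theta]<\Phi(\theta)+\gamma(\theta)\cdot(\theta'-\theta). \tag{28}$$

Adding the same inequality with $\theta$ and $\theta'$ exchanged, we get

$$\big(\gamma(\theta')-\gamma(\theta)\big)\cdot(\theta'-\theta)<0. \tag{29}$$

Fix $\rho$. By (29), $h$ is strictly decreasing in $z$. By (27), $h\ge0$ at $z=\sigma^2$, and $h\le0$ at $z=(1+\rho)\sigma^2$, where $s=0$. So $h$ has exactly one zero $z(\rho)$, and it lies between these two points. This proves existence and uniqueness of the triple in (iii).

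The graph of $z(\rho)$ is closed and bounded, so $z(\rho)$ is continuous. Along this graph, (29) says that the continuous function $\bar r(\rho)$ is strictly decreasing. At $\rho=0$ we have $t=s=0$ and $p_\theta=p_0$, so $\bar r(0)=r_{erg}$.

Let $\theta^*=(\rho(r),z(\rho(r)))$ with $\rho(r)$ from (15), and write $p^*=p_{\theta^*}$ from now on. In each of the three cases of (15),

$$\gamma(\theta^*)\cdot(\theta-\theta^*)=\alpha\big(\bar r(\rho(r))-r\big)\big(\rho-\rho(r)\big)\le0\qquad\text{for all }\theta\in\Theta.$$

Hence (28), with base point $\theta^*$, shows that $\theta^*$ is the unique maximizer of $\Phi$ and that

$$\max_{\theta\in\Theta}g[\theta,p^*]=g[\theta^*,p^*]. \tag{30}$$

Together with Appendix C, this proves (iii).

### D. Evaluation of $E(r)$

*Lower bound on $E_N$.* Replace the maximum in (5) by the value at $\theta^*$. Since $g$ is affine in the measure, the expectation then factors over the $Q$ blocks. Lemma 2 and $e^{-N\varphi}\le e^{-\varphi}$ give

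$$e^{-N^2E_N(r)}\le\Big(\int P(\lambda)\,e^{-N^2g[\theta^*,\mu_\lambda]/Q}\,d\lambda\Big)^Q\le e^{-N^2\Phi(\theta^*)+O(N\log N)}\Big(\int_0^\infty e^{-\varphi}\Big)^{NQ}.$$

By Lemma 1, $E_N(r)\ge\Phi(\theta^*)-O(\log N/N)$.

*Upper bound on $E_N$.* Let $B=J_1\times\dots\times J_N$ be the product of the cells of $p^*$, and let $[a,b]$ be its support. If $\lambda\in B$, then for every $z>0$ the oscillations of $\log(1+x/z)$ over the cells telescope, so

$$\int\log\Big(1+\frac xz\Big)d(\mu_\lambda-p^*)\le\frac1N\log\frac{b+z}{a+z}\le\frac1N\log\frac ba.$$

When the eigenvalue vectors of all $Q$ blocks lie in $B$, it follows from (30) that

$$\max_\theta g[\theta,\mu_N]\le g[\theta^*,p^*]+\frac\alpha N\log\frac ba.$$

A sample $y$ of $p^*$ lies in $B$ and has density at most $(N\|p^*\|_\infty)^N$. So Jensen's inequality and (23) give

$$\int_BP\ge(N\|p^*\|_\infty)^{-N}\,\mathbb E P(y)\ge(N\|p^*\|_\infty)^{-N}e^{\mathbb E\log P(y)}\ge e^{-N^2I[p^*]-O(N\log N)}.$$

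Restricting the expectation in (5) to $B^Q$, we conclude that

$$E_N(r)\le g[\theta^*,p^*]+QI[p^*]+O(\log N/N)=\Phi(\theta^*)+O(\log N/N).$$

The two bounds prove (ii). Part (i) follows from Lemma 1 and Appendix B. ∎

## Appendix B: Existence and Uniqueness of the Solution of (7), (8)

Fix $t\ge0$ and $z>0$, and regard $w>0$ as the unknown. The equations (19) express $A=\sqrt{ab}$ and $c=(a+b)/2$ through $w$:

$$A=\frac{(\beta-1)w}{w+t},\qquad c=\beta+1-t+\frac{tz}w,\qquad\text{whence}\quad c-A=2-\frac tw(w-z-A).$$

The remaining requirement $w^2=(z+a)(z+b)$ is

$$w^2-(z+A)^2=2z(c-A). \tag{31}$$

Substituting $c-A$ turns (31) into $(w-z-A)(w+z+A+2tz/w)=4z$, that is,

$$\Big(1-\frac zw-\frac{\beta-1}{w+t}\Big)\Big(w^2+zw+\frac{(\beta-1)w^2}{w+t}+2tz\Big)=4z. \tag{32}$$

The first factor increases strictly from $-\infty$ to $1$. The second is positive, increasing and unbounded. So (32) has exactly one root $w>0$. The left side is below $4z$ before the root and above it afterwards, so the root is continuous in $(t,z)$.

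At the root the first factor is positive, which means $w>z+A$. Then (31) gives $c>A>0$. Hence $a,b=c\mp\sqrt{c^2-A^2}$ satisfy $0<a<b$ and form the unique solution of (7), (8). ∎

## Appendix C: Proof of the Closed Forms (13), (14)

In (12), write $\log(1+x/z)=\log(\Delta/z)+\log((x+z)/\Delta)$, use the two-term form of $m(x)$ from Lemma 1, and substitute $x=a+\Delta\tau$. This gives (13).

The evaluation (14) is quoted in [1] from [13], and can be checked as follows. By partial fractions and (20) on $[0,1]$, the $x$-derivative of the integral is

$$\frac{1+x+y}{\sqrt{x(1+x)}+\sqrt{y(1+y)}}-1.$$

Differentiating the closed form gives the same expression. As $x\to\infty$, both sides of (14) equal $\big(y+\frac12-\sqrt{y(1+y)}\big)\log x+o(1)$, so they coincide. ∎
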